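\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Def}[Th]{Definition}
\newtheorem*{Th*}{Theorem}
\newtheorem*{Lem*}{Lemma}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Zl}{\mathbb Z_\ell}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\Cl}{\mathbb C_\ell}
\newcommand{\Fl}{\mathbb F_\ell}
\newcommand{\p}{\mathfrak p}
\newcommand{\PP}{\mathfrak P}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathcal R}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{\Large\bf On a Tame Pro-$\ell$ Neukirch--Uchida Theorem\\ for All Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
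\maketitle

{\footnotesize
\noindent{\bf Résumé.}
Soit $\ell$ un nombre premier impair. Nous montrons que tout corps de nombres $K$, même totalement réel, est déterminé par un pro-$\ell$-groupe : le groupe de Galois sur $K$ de la pro-$\ell$-extension modérée maximale de sa tour cyclotomique. La preuve passe par un théorème de Torelli pour les modules d'Iwasawa modérés. Elle utilise l'indépendance algébrique des logarithmes $\ell$-adiques, récemment annoncée par OpenAI.\par}\smallskip

{\footnotesize
\noindent{\bf Abstract.}
Let $\ell$ be an odd prime. We show that every number field $K$, even a totally real one, is determined by a pro-$\ell$ group: the Galois group over $K$ of the maximal tame pro-$\ell$-extension of its cyclotomic tower. Every isomorphism between two such groups comes from a unique field isomorphism. The proof goes through a Torelli theorem for tame Iwasawa modules. It uses the algebraic independence of $\ell$-adic logarithms, recently announced by OpenAI.\par}

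\section*{Introduction}

Let $\ell$ be an odd prime, $K$ a number field and $K_\infty$ its cyclotomic $\Zl$-extension.\smallskip

By the theorem of Neukirch and Uchida \cite{Neu,Uch}, every isomorphism between the absolute Galois groups of two number fields comes from a unique isomorphism between their algebraic closures. Much smaller quotients still determine the field. This is so for the maximal 3-step solvable quotient (Saïdi and Tamagawa \cite{ST}), and for the maximal tame and the maximal pro-$\ell$-by-cyclotomic quotients (Karshon and Shusterman \cite{KS}). The orders of these groups involve infinitely many primes, and Shimizu \cite[Remark 7.15(i)]{Sh1} asked whether a single prime is enough. He recently obtained the following answer \cite[Theorem A]{Sh2}, along with a result for all fields at the prime $2$:

\begin{Th*}[Shimizu]
Assume the weak $\ell$-adic Schanuel conjecture. If one of two number fields has a complex place, every isomorphism between their maximal pro-$\ell$ Galois groups comes from a unique field isomorphism.
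\end{Th*}

Totally real fields are out of reach of his method. It compares the lines spanned by Frobenius elements in the Galois group of the compositum of all $\Zl$-extensions, and it needs this group to have rank at least $2$. Leopoldt's conjecture gives rank $1$ for a totally real field and for all its $\ell$-extensions. We know of no published result that recovers a totally real field from a pro-$\ell$ Galois group with $\ell$ odd.\smallskip

We prove such a result here, for all number fields at once. The group we use is the Galois group over $K$ of the maximal \emph{tamely ramified} pro-$\ell$-extension of $K_\infty$. It is a quotient of Shimizu's group. Its finitely ramified quotients are the groups studied in \cite{Sal,BLM}, which Mizusawa \cite{Miz} calls pro-$\ell$ link groups.\smallskip

In place of Frobenius elements we use inertia groups. Above $K_\infty$, the absence of wild ramification forces linear relations between the tame inertia groups. By Kummer theory, these relations define a configuration of points in a projective space, one point for each prime, whose coordinates are $\ell$-adic logarithms. For $K$ totally real this space has dimension $[K:\QQ]-1$. We show that the configuration determines the coordinate axes together with the Galois action on them. The axes are indexed by the embeddings of $K$, so this gives back $K$.\smallskip

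Throughout, $\Qb$ is the algebraic closure of $\QQ$ in $\Cl$, and $\log$ is Iwasawa's $\ell$-adic logarithm. The transcendence input is the same as in Shimizu's work:

\begin{Th}[{OpenAI \cite[Theorem 1.1]{OAI}}]\label{Ind}
If $\alpha_1,\dots,\alpha_r\in\Qb^\times$ and the numbers $\log\alpha_1,\dots,\log\alpha_r$ are linearly independent over $\QQ$, then they are algebraically independent over $\QQ$.
\end{Th}

\noindent{\it Remark.} This is the weak $\ell$-adic Schanuel conjecture. Its proof is a recent preprint, which we have not checked; we take the statement from \cite[\S3]{Sh2}. A reader who does not wish to rely on it should read Theorems \ref{Main} and \ref{Tor} and their corollaries as conditional on it. Sections 2 to 4 do not use it.

\section{Statement of the main theorem}

Write the $\ell$-adic cyclotomic character as $\omega\kappa$, where $\omega$ takes values in $\mu_{\ell-1}$ and $\kappa$ in $1+\ell\Zl$. We use $\kappa$ to identify $\Gamma=\Gal(K_\infty/K)$ with an open subgroup of $1+\ell\Zl$. All homomorphisms are continuous.

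Call a prime $\p\nmid\ell$ of $K$ \emph{admissible} if it splits completely in $K(\mu_\ell)$. No other prime outside $\ell$ can ramify in a pro-$\ell$-extension. For a set $S$ of admissible primes, let $M_S(K)$ be the maximal pro-$\ell$-extension of $K_\infty$ unramified outside $S$. It is Galois over $K$, and we put
\[
G_S(K)=\Gal(M_S(K)/K),\qquad X_S(K)=\Gal(M_S(K)/K_\infty)^{\rm ab}.
\]
Thus $G_S(K)$ is a pro-$\ell$ group and $X_S(K)$ is a $\Zl[[\Gamma]]$-module.

\begin{Def}
A set $S$ of admissible primes is called
\begin{itemize}
\item[(i)] \emph{dense} if, for every finite Galois extension $E/K$ containing $\mu_\ell$, every element of $\Gal(E/K(\mu_\ell))$ is a Frobenius element for infinitely many primes of $S$ of absolute degree one;
\item[(ii)] \emph{simple} if it is finite and its elements lie above distinct rational primes, each of which splits completely in $K(\mu_\ell)$.
\end{itemize}
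\end{Def}

The set of all admissible primes is dense, by Chebotarev's theorem. For this choice $M_S(K)$ is the maximal tame pro-$\ell$-extension of $K_\infty$. Since (i) imposes only countably many conditions, there are also dense sets as sparse as one likes.

\begin{Th}[\bf Main theorem]\label{Main}
Let $\ell$ be an odd prime, let $K$ and $K'$ be arbitrary number fields, and let $S$ and $S'$ be dense sets of admissible primes of $K$ and $K'$. For every isomorphism
\[
\sigma:G_S(K)\longrightarrow G_{S'}(K')
\]
there is a unique field isomorphism $\theta:M_{S'}(K')\to M_S(K)$ such that $\sigma(g)=\theta^{-1}g\,\theta$ for all $g$. It satisfies $\theta(K')=K$ and $\theta(S')=S$.
\end{Th}

If the inertia groups are given, finitely many primes and the abelian quotient are enough.

\begin{Def}
Suppose that $\Gamma=\Gamma'$ in $1+\ell\Zl$. A \emph{marked isomorphism} $X_S(K)\to X_{S'}(K')$ consists of an isomorphism $f$ of $\Zl[[\Gamma]]$-modules and a bijection $\p\mapsto\p'$ from $S$ to $S'$, such that $f$ maps each inertia group above $\p$ onto an inertia group above $\p'$.
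\end{Def}

By a CM field we mean a totally imaginary quadratic extension of a totally real field.

\begin{Th}[\bf Torelli theorem]\label{Tor}
Let $K$ and $K'$ be number fields other than $\QQ$, neither of them CM. Let $S$ and $S'$ be simple sets with $|S|\geqslant[K:\QQ]+3$. For every marked isomorphism $X_S(K)\to X_{S'}(K')$ there is a unique isomorphism $\theta:K'\to K$ such that $\theta(\p')=\p$ for all $\p\in S$.
\end{Th}

We shall often use the following elementary fact:
\begin{itemize}
\item[$(*)$] An automorphism of a number field that fixes a prime above a completely split rational prime is the identity.
\end{itemize}

\section{Consequences of global duality}

In this section and the next, $S$ is dense. We write $M=M_S(K)$ and $G=G_S(K)$. For a prime $w$ of $M$, let $D_w$ and $I_w$ be its decomposition and inertia groups in $G$.

A \emph{layer} is a finite extension $L$ of $K$ inside $M$. We write $S_L$ for the set of its primes above $S$. The field $M$ has no cyclic extension of degree $\ell$ unramified outside $S$, because the Galois closure over $K_\infty$ of such an extension would again be pro-$\ell$ and unramified outside $S$. Hence
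\[
M=M_{S_L}(L)\qquad\text{and}\qquad\Gal(M/L)=G_{S_L}(L).
\]
The set $S_L$ is dense. Indeed, to test a pair $(E/L,g)$ we may enlarge $E$ so that it is Galois over $K$. If a prime of $E$ has Frobenius $g\in\Gal(E/L(\mu_\ell))$ over $K$, then its restriction to $L$ has degree one over $K$, and its Frobenius over $L$ is also $g$.

\begin{Prop}\label{Dual}
Let $L$ be a layer and $U=\Gal(M/L)$.
\begin{itemize}
\item[(i)] Given finitely many primes $v\in S_L$ and characters $\chi_v\in H^1(L_v,\Fl)$, there is a character $U\to\Fl$ that induces all the $\chi_v$.
\item[(ii)] A class in $H^2(U,\Fl)$ that vanishes on $U\cap D_w$ for every $w$ above $S$ or $\ell$ is zero.
\end{itemize}
\end{Prop}

\begin{proof}
Let $\Sigma$ be the set of places of $L$ above $S$, $\ell$ and $\infty$. Let $\G$ be the Galois group of the maximal extension of $L$ unramified outside $\Sigma$.

If $x\in L^\times$ is not an $\ell$-th power, it is not an $\ell$-th power in $L(\mu_\ell)$ either. Applying density to $L(\mu_\ell,\sqrt[\ell]{x})$, we find infinitely many primes of $S_L$ at which $x$ is not an $\ell$-th power. So a class of $H^1(\G,\mu_\ell)\subset L^\times/L^{\times\ell}$ that is locally trivial at almost all places of $\Sigma$ is zero. By Poitou--Tate duality \cite[(8.6.7), (9.2.2)]{NSW}, it follows that:
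\begin{itemize}
\item[(a)] $H^1(\G,\Fl)\to\prod_{v\in T}H^1(L_v,\Fl)$ is surjective for every finite $T\subset\Sigma$;
\item[(b)] $H^2(\G,\Fl)\to\prod_{v\in\Sigma}H^2(L_v,\Fl)$ is injective.
\end{itemize}

For (i), use (a) to find a character of $\G$ that induces the $\chi_v$ and is locally trivial above $\ell$. It is unramified outside $S$, so it factors through $U$.

For (ii), let $1\to\Fl\to\widetilde U\to U\to1$ be the central extension defined by the class. The infinite places contribute nothing to (b), since $\ell$ is odd. So the projection $\G\to U$ lifts to a homomorphism $\varphi:\G\to\widetilde U$. For $v\mid\ell$, a splitting over the decomposition group gives a second lift on the absolute Galois group of $L_v$, and the two lifts differ by a character. By (a), we may multiply $\varphi$ by a character of $\G$ so that they agree for every $v\mid\ell$.

The fixed field of $\ker\varphi$ is then a cyclic extension of $M$ of degree $1$ or $\ell$ in which the primes above $\ell$ split completely. It is unramified outside $S$, so it equals $M$. Thus $\varphi$ factors through $U$, and the extension splits.
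\end{proof}

Assertion (ii) extends to all closed subgroups of $G$ by a compactness argument, which is given in the appendix.

\section{Galois characterization of the tame primes}

If $w\mid\ell$, the completion of $M$ at $w$ lies in the compositum of the cyclotomic and the unramified extensions of the local base field. So $D_w$ is abelian. Above $S$ the situation is different:

\begin{Prop}\label{Dec}
Let $w$ be a prime of $M$ above $\p\in S$.
\begin{itemize}
\item[(i)] The group $D_w$ is the Galois group of the maximal pro-$\ell$-extension of $K_\p$.
\item[(ii)] If $w_1\neq w$ is another prime above $S$, then $D_w\cap D_{w_1}=1$.
\end{itemize}
\end{Prop}

\begin{proof}
(i) Otherwise the union of the completions $L_w$ of the layers has a cyclic extension of degree $\ell$. This extension comes from a character of some $L_w$. By Proposition \ref{Dual}(i), that character is induced by a character of $\Gal(M/L)$, so it becomes trivial over a larger layer. This is a contradiction.

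(ii) Suppose that $g\neq1$ lies in both groups. Choose a Galois layer $L_0$ on which $g$ is nontrivial and on which $w$ and $w_1$ differ. Let $L$ be the subfield of $L_0$ fixed by $g$. Since $g$ fixes $w$ and $w_1$, they still differ on $L$. Take a character $\chi_0:\Gal(L_0/L)\to\Fl$ with $\chi_0(g)\neq0$. Proposition \ref{Dual}(i) gives a character $\chi$ of $\Gal(M/L)$ that agrees with $\chi_0$ locally at $w$ and is trivial locally at $w_1$. Then $\chi(g)$ is both nonzero and zero.
\end{proof}

By (i) we have $D_w\simeq\Zl\rtimes\Zl$, and $D_w$ acts on $I_w\simeq\Zl$ through $\kappa$. In particular $D_w$ is not abelian, and $I_w$ is the preimage of the torsion subgroup of $D_w^{\rm ab}$.

Moreover $H^2(D_w,\Fl)\simeq{\rm Br}(K_\p)[\ell]$ has order $\ell$, and it dies in every extension of degree $\ell$. Hence it restricts to zero on every proper closed subgroup of $D_w$.

\begin{Prop}\label{Loc}
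Let $\sigma:G\to G'$ be as in Theorem \ref{Main}. There is a unique bijection $w\mapsto w'$, from the primes of $M$ above $S$ to the primes of $M'$ above $S'$, such that $\sigma(D_w)=D_{w'}$. It satisfies
\[
(gw)'=\sigma(g)w',\qquad\sigma(I_w)=I_{w'},\qquad\kappa'\circ\sigma=\kappa .
\]
Consequently, if the layers $L$ and $L'$ correspond under $\sigma$, then $\sigma$ induces a marked isomorphism $X_{S_L}(L)\to X_{S'_{L'}}(L')$.
\end{Prop}

\begin{proof}
Put $H=\sigma(D_w)$. By the lemma of the appendix, a nonzero class of $H^2(H,\Fl)$ stays nonzero on $H\cap D_{w'}$ for some $w'$ above $S'$ or $\ell$. This intersection cannot be a proper subgroup of $H$, so $H\subset D_{w'}$. As $H$ is not abelian, $w'$ lies above $S'$.

In the same way $\sigma^{-1}(D_{w'})\subset D_{w_1}$ for some $w_1$ above $S$. Proposition \ref{Dec}(ii) gives $w_1=w$, hence $\sigma(D_w)=D_{w'}$. It also shows that $w\mapsto w'$ is unique, bijective and equivariant.

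Both $I_w$ and the restriction of $\kappa$ to $D_w$ were described above in terms of the group $D_w$ alone. So $\sigma(I_w)=I_{w'}$, and $\kappa'\circ\sigma=\kappa$ on each $D_w$. Finally, a Galois layer is linearly disjoint from $K(\mu_\ell)$ over $K$. The density of $S$ therefore implies that the union of the $D_w$ is dense in $G$.
\end{proof}

\section{Kummer interpretation of the relations between inertia groups}

Now let $S$ be any set of admissible primes. For $\p\in S$, let $x_\p\in X_S(K)$ be the image of a fixed generator of the pro-$\ell$ inertia group of $K_\p$. Let $V$ be the line $\Ql$ with Galois action through $\kappa$. Consider the space of finitely supported families
\[
\R_S=\big\{(c(x_\p))_{\p\in S}\ \big|\ c\in\Hom_\Gamma(X_S(K),V),\ \ c(x_\p)=0\text{ for almost all }\p\big\}\subset\Ql^{(S)}.
\]
A marked isomorphism sends $x_\p$ to a unit multiple of a $\Gamma$-conjugate of $x_{\p'}$. It therefore identifies $\R_S$ with $\R_{S'}$, up to multiplication of each coordinate by a nonzero constant.\smallskip

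To compute $\R_S$, put $F=K(\mu_\ell)$ and $\Delta=\Gal(F/K)$. Write $\Emb(F)$ for the set of embeddings of $F$ in $\Qb$, and identify $F\otimes_\QQ\Cl$ with the space of functions $\Emb(F)\to\Cl$. For $t\in\Emb(F)$, let $b_t$ be the function with $b_t(t\delta)=\omega(\delta)$ for $\delta\in\Delta$, and zero outside $t\Delta$. The line spanned by $b_t$ depends only on $t|_K$. The $\omega$-eigenspace $B$ of $F\otimes\Cl$ is the direct sum of these $[K:\QQ]$ lines.

For $x\in F^\times$ prime to $\ell$, put
\[
\lambda(x)=\sum_{\delta\in\Delta}\omega(\delta)^{-1}\log(\delta x)=\sum_{t\in\Emb(F)}\log(tx)\,b_t\ \in B .
\]
Let $E_F$ be the unit group of $F$, and define
\[
W=B\,/\,\Cl\,\lambda(E_F),
\]
the quotient by the span of the vectors $\lambda(\varepsilon)$ with $\varepsilon\in E_F$. Let $e_t$ be the image of $b_t$ in $W$. For $\tau\in\Emb(K)$, the \emph{axis} $A_\tau$ is the subspace $\Cl\,e_t$, where $t$ is any extension of $\tau$.

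For each $\p\in S$ choose a prime $\tilde\p$ of $F$ above $\p$ and a generator $\pi_\p$ of a positive power of $\tilde\p$. Let $z_\p$ be the image of $\lambda(\pi_\p)$ in $W$.

\begin{Prop}\label{Kum}
Up to multiplication of each coordinate by a nonzero constant, $\Cl\otimes\R_S$ is the space of linear relations between the vectors $z_\p$, $\p\in S$.
\end{Prop}

\begin{proof}
A homomorphism $c$ that kills $x_\p$ for all $\p$ outside a finite set $T$ factors through $X_T(K)$. The constants below depend only on $\p$, so we may assume that $S$ is finite.

Let $\G$ be the Galois group of the maximal extension of $K$ unramified outside $S$, $\ell$ and $\infty$, and let $\G_\infty$ be the subgroup fixing $K_\infty$. Since $H^i(\Gamma,V)=0$ for all $i$, restriction identifies $H^1(\G,V)$ with $\Hom_\Gamma(\G_\infty,V)$.

We claim that a class $c$ factors through $X_S(K)$ if and only if it vanishes in $H^1(K_v,V)$ for every $v\mid\ell$. If it vanishes there, it is trivial on the decomposition groups of $\G_\infty$ above $\ell$, so it factors through $X_S(K)$. Conversely, suppose that $c$ is unramified over $K_\infty$ at the primes above $\ell$. Its restriction to $K_v$ is then inflated from $\Gal(K_\infty K_v^{\rm nr}/K_v)$. This group is abelian and $\kappa$ is nontrivial on it, so its cohomology with values in $V$ is zero.

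Now $V=\Ql(1)\otimes\omega^{-1}$. By Kummer theory and the finiteness of the class group, $H^1(\G,V)$ is the $\omega$-eigenspace of $\Ql\otimes E_{F,S\cup\{\ell\}}$, where $E_{F,T}$ denotes the group of $T$-units. The class of an element $x$ is locally trivial above $\ell$ exactly when the valuation and the logarithm of $x$ vanish at every prime of $F$ above $\ell$. Hence
\[
\Hom_\Gamma(X_S(K),V)\ \simeq\ \ker\big(\log:(\Ql\otimes E_{F,S})^\omega\longrightarrow F\otimes_\QQ\Ql\big).
\]
If $c$ corresponds to $x$, then $c(x_\p)$ is a nonzero constant times $\ord_{\tilde\p}(x)$.

Since $\p$ splits completely in $F$, the element $\alpha_\p=\sum_\delta\omega(\delta)^{-1}\otimes\delta\pi_\p$ has nonzero valuation at $\tilde\p$. So the $\alpha_\p$ form a basis of $(\Ql\otimes E_{F,S})^\omega$ modulo $(\Ql\otimes E_F)^\omega$. After rescaling, $\R_S$ is therefore the set of families $(a_\p)$ such that $\sum a_\p\lambda(\pi_\p)$ lies in the $\Ql$-span of $\lambda(E_F)$. Extending scalars to $\Cl$ finishes the proof.
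\end{proof}

\noindent{\it Example.} If $K$ is totally real, then $F$ is a CM field and $\omega$ is odd, so $\lambda(E_F)=0$. In this case $W$ is the direct sum of its $[K:\QQ]$ axes.

\section{Study of the axes and of the vectors attached to primes}

Fix a finite Galois extension $N$ of $\QQ$ containing $F$. Let $h$ be its class number and $\eta_1,\dots,\eta_s$ a system of fundamental units. For each prime $\PP\nmid\ell$ of $N$, choose a generator $\varpi_\PP$ of $\PP^h$ and put $y_\PP=h^{-1}\log\varpi_\PP$.

The $\eta_i$ and the $\varpi_\PP$ are multiplicatively independent $\ell$-adic units, so their logarithms are linearly independent over $\QQ$. Theorem \ref{Ind} gives:

\begin{Lem}\label{Var}
The numbers $\log\eta_i$ and $y_\PP$ are algebraically independent over $\Qb$.
\end{Lem}

We first use this to separate the axes.

\begin{Lem}\label{Axes}
Suppose that $K$ is neither $\QQ$ nor a CM field. Then the axes $A_\tau$, $\tau\in\Emb(K)$, are pairwise distinct lines. In particular $2\leqslant\dim W\leqslant[K:\QQ]$.
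\end{Lem}

\begin{proof}
Suppose that $\dim(A_\tau+A_{\tau_1})<2$ for some $\tau\neq\tau_1$. Consider the matrix $\big(\lambda(\varepsilon)(t)\big)$, with rows indexed by fundamental units $\varepsilon$ of $F$ and columns by $t\in\Emb(F)$. Its rank is at most $r=\dim(\Qb\otimes E_F)^\omega$. By assumption its row space contains a nonzero function supported above $\{\tau,\tau_1\}$. Deleting the columns above $\tau$ and $\tau_1$ therefore leaves a matrix of rank less than $r$.

Let $\iota:\Qb\to\mathbb C$ be any embedding, and let $j\in\Gal(\Qb/\QQ)$ be the corresponding complex conjugation. By Lemma \ref{Var}, $\iota$ extends to a ring homomorphism $\Qb[\log\eta_1,\dots,\log\eta_s]\to\mathbb C$ that sends $\log\eta$ to $\ln|\iota\eta|$ for every unit $\eta$ of $N$. Apply it to the matrix. By Dirichlet's theorem, the resulting complex matrix has rank exactly $r$. Its truncation has rank less than $r$, since vanishing minors stay zero. So its row space contains a nonzero function $f$ supported above $\{\tau,\tau_1\}$. Like all the rows, $f$ satisfies
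\[
f(t\delta)=\iota(\omega(\delta))\,f(t)\qquad\text{and}\qquad f(jt)=f(t).
\]
If $jt$ and $t$ agree on $K$, then $jt=t\delta$ for some $\delta$ that inverts $\mu_\ell$. In that case $\omega(\delta)=-1$ and $f(t)=0$. Since $f\neq0$, it follows that $j\tau=\tau_1$.

This holds for every $\iota$. So all complex conjugations have the same restriction to $\tau(K)$, and this restriction is not the identity. The products of two complex conjugations generate a normal subgroup of $\Gal(\Qb/\QQ)$. It fixes $\tau(K)$, hence also the Galois closure of $\tau(K)$. Complex conjugation is thus central in the Galois group of this closure, and $K$ is a CM field. This contradicts the hypothesis.
\end{proof}

Put $k=\Qb(\log\eta_1,\dots,\log\eta_s)$. For a set $Q$ of rational primes other than $\ell$, let $k_Q$ be the field generated over $k$ by the $y_\PP$ with $\PP$ above $Q$. The vectors $\lambda(\varepsilon)$ have coordinates in $k$, so $W$ has a natural $k$-structure, for which the $e_t$ are defined over $k$.

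For $x\in N^\times$ prime to $\ell$ we have $\log x\in k+\sum_\PP\ord_\PP(x)\,y_\PP$. Hence, if $\p$ lies above $p$, the vector $z_\p$ is defined over $k_{\{p\}}$.

Suppose further that $p$ splits completely in $F$. For each $\PP\mid p$ there is then exactly one $t\in\Emb(F)$ with $t^{-1}(\PP)=\tilde\p$. Call it $t(\PP)$. We have $t(g\PP)=g\,t(\PP)$ for $g\in\Gal(N/\QQ)$, so every embedding arises in this way. The definition of $z_\p$ now gives
\begin{equation}\label{Exp}
z_\p=z_\p^0+m_\p\sum_{\PP\mid p}y_\PP\,e_{t(\PP)},
\end{equation}
where $z_\p^0$ is defined over $k$ and $m_\p$ is a positive integer.

\begin{Lem}\label{Gen}
Let $\p\in S$ lie above a prime $p\notin Q$ that splits completely in $F$. Then $z_\p$ lies in no proper subspace of $W$ defined over $k_Q$. Consequently, if $T\subset S$ is simple and $|T|\leqslant\dim W$, the vectors $z_\p$ with $\p\in T$ are linearly independent.
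\end{Lem}

\begin{proof}
The $y_\PP$ with $\PP\mid p$ are algebraically independent over $k_Q$. By \eqref{Exp}, a linear form defined over $k_Q$ that kills $z_\p$ kills every $e_t$, so it is zero. The second assertion follows by induction on $|T|$.
\end{proof}

\section{Comparison of two marked modules}

Let $K$ and $K'$ be number fields other than $\QQ$, neither of them CM, and let a marked isomorphism $X_S(K)\to X_{S'}(K')$ be given. Objects attached to $K'$ are written $F'$, $W'$, and so on. We take for $N$ the Galois closure of $FF'$ over $\QQ$.

By Proposition \ref{Kum}, the families $(z_\p)$ and $(z'_{\p'})$ satisfy the same linear relations once each vector has been rescaled. Assume that they span $W$ and $W'$. Then there is a linear isomorphism
\begin{equation}\label{Phi}
\Phi:W\longrightarrow W'\qquad\text{with}\qquad\Phi(z_\p)\in\Cl^\times\,z'_{\p'}\quad\text{for all }\p\in S.
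\end{equation}
Put $d=\dim W$.

\begin{Prop}\label{Rig}
Let $T\subset S$ be a simple set with $d+1$ elements, and let $T'$ be its image in $S'$. Let $Q$ be the set of rational primes below $T$ or $T'$. Let $\p\in S$ lie above a prime $p\notin Q$ that splits completely in $F$.
\begin{itemize}
\item[(i)] The prime $\p'$ lies above $p$.
\item[(ii)] If $p$ also splits completely in $F'$, there is a unique isomorphism $\theta:K'\to K$ such that $\Phi(A_\tau)=A'_{\tau\theta}$ for all $\tau\in\Emb(K)$. It satisfies $\theta(\p')=\p$.
\end{itemize}
\end{Prop}

\begin{proof}
By Lemma \ref{Gen}, any $d$ of the $d+1$ vectors attached to $T$ are independent. So they define a projective frame of $W$. By \eqref{Phi}, the vectors attached to $T'$ define a projective frame of $W'$. Both frames are defined over $k_Q$, and a linear map that carries one to the other is unique up to a scalar. After multiplying $\Phi$ by a scalar, we may thus assume that it is defined over $k_Q$.

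(i) Let $p'$ be the rational prime below $\p'$. The vector $z_\p$ lies in the subspace $\Phi^{-1}(\Cl\,z'_{\p'})$. This subspace is defined over $k_{Q\cup\{p'\}}$, and it is proper because $d\geqslant2$. Lemma \ref{Gen} gives $p=p'$.

(ii) Both $z_\p$ and $z'_{\p'}$ now have an expansion \eqref{Exp}. The equality $\Phi(z_\p)\wedge z'_{\p'}=0$ is a polynomial relation between the $y_\PP$, $\PP\mid p$, with coefficients defined over $k_Q$. By Lemma \ref{Var} all its coefficients vanish. The coefficient of $y_\PP^2$ gives
\[
\Phi(e_{t(\PP)})\wedge e'_{t'(\PP)}=0\qquad\text{for every }\PP\mid p .
\]
Let $\tau(\PP)$ and $\tau'(\PP)$ be the restrictions of $t(\PP)$ and $t'(\PP)$ to $K$ and $K'$. Then $\Phi$ maps $A_{\tau(\PP)}$ onto $A'_{\tau'(\PP)}$. Every embedding of $K$ or of $K'$ occurs here, and distinct embeddings have distinct axes by Lemma \ref{Axes}. So $\tau(\PP)\mapsto\tau'(\PP)$ is a well-defined bijection from $\Emb(K)$ to $\Emb(K')$.

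This bijection commutes with $\Gal(N/\QQ)$, since $\tau(g\PP)=g\tau(\PP)$ and $\tau'(g\PP)=g\tau'(\PP)$. By Galois theory it has the form $\tau\mapsto\tau\theta$ for a unique isomorphism $\theta:K'\to K$. Finally,
\[
\p'=\tau'(\PP)^{-1}(\PP)=\theta^{-1}\big(\tau(\PP)^{-1}(\PP)\big)=\theta^{-1}(\p).\qedhere
\]
\end{proof}

Note that $\theta$ is determined by $\Phi$. It depends neither on $T$ nor on $\p$.

\begin{proof}[Proof of Theorem \ref{Tor}]
We have $|S|\geqslant d+3$. By Lemma \ref{Gen}, the families $(z_\p)$ and $(z'_{\p'})$ have ranks $d$ and $\min(|S|,\dim W')$. These ranks are equal by Proposition \ref{Kum}. So $\dim W'=d$, both families span, and $\Phi$ exists.

Let $J\subset S$ have $d+2$ elements, and let $\p\in J$ lie above $p$. Take $T=J\setminus\{\p\}$. Either $p$ lies below $T'$, or Proposition \ref{Rig}(i) applies and $p$ lies below $\p'$. Thus the $d+2$ rational primes below $J$ are exactly those below its image $J'$.

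Since $|S|\geqslant d+3$, each one-element subset of $S$ is an intersection of such sets $J$. As $S$ and $S'$ are simple, it follows that $\p$ and $\p'$ have the same residue characteristic for every $\p\in S$. Proposition \ref{Rig}(ii) then applies to each $\p$, with any $T$ that does not contain it. This gives the required $\theta$. It is unique by $(*)$.
\end{proof}

For $K=\QQ$ the space $W$ is a line, but one can move up one step in the tower:

\begin{Cor}
Let $S$ and $S'$ be finite sets of primes $p\equiv1\pmod{\ell^2}$, with $|S|\geqslant\ell+3$. If there is a marked isomorphism $X_S(\QQ)\to X_{S'}(\QQ)$, then $S=S'$.
\end{Cor}

\begin{proof}
Let $K_1$ be the subfield of $\QQ_\infty$ of degree $\ell$. For each $p\in S$ choose primes $w\mid p$ and $w'\mid p'$ of $\QQ_\infty$ whose inertia groups correspond. Their restrictions to $K_1$ form simple sets $S_1$ and $S'_1$. The module $X_{S_1}(K_1)$ is the quotient of $X_S(\QQ)$ by the inertia groups of the primes $\gamma w$ with $\gamma\notin\Gamma^\ell$, and likewise for $S'_1$. So we get a marked isomorphism $X_{S_1}(K_1)\to X_{S'_1}(K_1)$, and Theorem \ref{Tor} applies.
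\end{proof}

\section{Application to the pro-$\ell$ Galois groups}

We return to the notation of Sections 2 and 3, with $S$ dense. The exceptions of the last section disappear when one goes up in $M$:

\begin{Lem}\label{CM}
There is a layer $L_0$ such that no layer containing $L_0$ is $\QQ$ or a CM field.
\end{Lem}

\begin{proof}
If $K$ is totally real, so is every layer, since $\ell$ is odd. Any layer $L_0\neq\QQ$ will then do. Otherwise it suffices to find one layer that is not CM, because every subfield of a CM field is CM or totally real. So assume that $K$ is CM.

Choose $\p\in S$ above a completely split rational prime. Its complex conjugate $\bar\p$ is different from $\p$. Proposition \ref{Dual}(i) gives a cyclic layer $L_0$ that is ramified at $\p$ and unramified at $\bar\p$; the second condition is automatic if $\bar\p\notin S$. The complex conjugation of $K$ does not extend to an automorphism of $L_0$, so $L_0$ is not CM.
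\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $L$ be a Galois layer and $L'$ the corresponding layer of $M'$. By Lemma \ref{CM}, we may take $L$ so large that neither field is $\QQ$ or CM. Proposition \ref{Loc} gives a marked isomorphism $X_{S_L}(L)\to X_{S'_{L'}}(L')$. We apply Section 6 to the pair $(L,L')$.

By density, each of $S_L$ and $S'_{L'}$ contains infinitely many primes whose residue characteristic splits completely in $N$. In particular both contain arbitrarily large simple sets. By Lemma \ref{Gen}, the two families of vectors span $W$ and $W'$. Proposition \ref{Rig} now yields a finite set $Q$ and an isomorphism $\theta_L:L'\to L$ such that
\[
\theta_L(\p')=\p\qquad\text{for all }\p\in P_L .
\]
Here $P_L$ is the set of primes of $S_L$ whose residue characteristic is outside $Q$ and splits completely in $N$. It is infinite and stable under $G$.

For $g\in G$ and $\p\in P_L$ we have $(g\p)'=\sigma(g)\p'$, hence $\theta_L\,\sigma(g)\,\theta_L^{-1}(\p)=g\p$. By $(*)$,
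\[
\theta_L\,\sigma(g)\,\theta_L^{-1}=g\qquad\text{on }L .
\]

Let $L_1\subset L$ be two such layers. The last identity shows that $\theta_L$ maps $L_1'$ onto $L_1$. Choose $\p\in P_L$ whose restriction $\p_1$ to $L_1$ lies in $P_{L_1}$; this excludes only finitely many $\p$. Both $\theta_L|_{L_1'}$ and $\theta_{L_1}$ send $\p_1'$ to $\p_1$, so they are equal by $(*)$.

The $\theta_L$ therefore glue to an isomorphism $\theta:M'\to M$ with $\sigma(g)=\theta^{-1}g\,\theta$. Taking fixed fields gives $\theta(K')=K$. By Proposition \ref{Dec}(i), $S$ is exactly the set of primes of $K$ outside $\ell$ that ramify in $M$, and the same holds for $S'$. Hence $\theta(S')=S$.

It remains to prove uniqueness. Two solutions differ by an automorphism $\rho$ of $M$ that commutes with $G$. Such a $\rho$ stabilizes every layer, and it stabilizes $S$ by the description just given. For $w$ above $S$ we have $D_{\rho w}=\rho D_w\rho^{-1}=D_w$, so $\rho w=w$ by Proposition \ref{Dec}(ii). By $(*)$, $\rho$ is the identity on every layer.
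\end{proof}

Every automorphism of $K$ that stabilizes $S$ extends to $M_S(K)$. Thus:

\begin{Cor}
For $S$ dense, the group $G_S(K)$ has trivial centre, and its outer automorphism group is the stabilizer of $S$ in ${\rm Aut}(K)$. In particular, every automorphism of $G_S(\QQ)$ is inner, and distinct dense sets $S$ give non-isomorphic groups $G_S(\QQ)$.
\end{Cor}

\section*{Appendix: The Hasse principle for closed subgroups}

We keep the notation of Section 2. The argument below is standard; see \cite[Lemma 1.2]{Sh2} for the corresponding statement about the maximal pro-$\ell$-extension.

\begin{Lem*}
Let $H$ be a closed subgroup of $G$. A class in $H^2(H,\Fl)$ that vanishes on $H\cap D_w$ for every $w$ above $S$ or $\ell$ is zero.
\end{Lem*}

\begin{proof}
The class is the restriction of some $\xi\in H^2(U,\Fl)$, where $U\supset H$ is open, and $\xi$ is inflated from a finite quotient of $U$. Suppose that $w$ lies above $S$ and is unramified in this quotient. Then the restriction of $\xi$ to $U\cap D_w$ is inflated from $(U\cap D_w)/(U\cap I_w)\simeq\Zl$, so it is zero. The other primes $w$ above $S$ or $\ell$ lie in finitely many $U$-orbits. They form a compact set $Y$.

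For $w\in Y$, the class $\xi$ vanishes on $H\cap D_w$. Hence it vanishes on $U_w\cap D_w$ for some open subgroup $U_w$ with $H\subset U_w\subset U$. By conjugation, it vanishes on $U_w\cap D_{w_1}$ for every $w_1$ in the orbit $U_w w$, which is open in $Y$. Finitely many of these orbits cover $Y$. Let $U_0$ be the intersection of the corresponding groups $U_w$. Proposition \ref{Dual}(ii) shows that $\xi$ vanishes on $U_0$, and therefore on $H$.
\end{proof}

\section*{\normalsize\sc Addendum}

The detection of decomposition groups by $H^2$ in Section 3 is Neukirch's method \cite{Neu}, in the pro-$\ell$ form of \cite[\S1]{Sh2}. The use of algebraically independent logarithms to match residue characteristics, as in Proposition \ref{Rig}(i), is due to Shimizu \cite[\S3]{Sh2}, who applies it to Frobenius elements and credits an idea of Takahashi. What is new here is to apply it to the relations between tame inertia groups, and to read the field isomorphism from the axes.\smallskip

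The $\Zl$-rank of $X_S(\QQ)$ was computed by Itoh, Mizusawa and Ozaki \cite{IMO}. For totally real fields, Jaulent \cite[\S\S5--6]{Ja2} describes the tame extensions of $K_\infty$ by means of the imaginary $S$-units that are locally trivial above $\ell$. Proposition \ref{Kum} is a form of that description for one eigenspace, over any number field. The passage from $\ell$-adic to real logarithms in Lemma \ref{Axes} is the usual way of deducing Leopoldt's conjecture from algebraic independence; compare \cite{Ja1}.\smallskip

For totally real $K$, we do not know whether the kernel of the map from the maximal pro-$\ell$ Galois group onto $G_S(K)$ can be recognized group-theoretically. So Theorem \ref{Main} shows that a single odd prime suffices to determine any number field, but for the full maximal pro-$\ell$ group of a totally real field Shimizu's question remains open.

\def\refname{\normalsize\sc References}
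\end{document}
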